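\documentclass[10pt,conference]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Worst-Case Classical Simulation of Unpartitioned QCNNs in One and Two Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a deterministic classical algorithm that estimates the output of a geometrically local Quantum Convolutional Neural Network (QCNN) on an $N$-pixel product input, for every choice of gates. For two-dimensional convolutions and inverse-polynomial additive error, it runs in time $2^{O(\log^{5/3}N)}$. The best worst-case bound previously known to us is $2^{O(\sqrt N)}$, and exact evaluation is \#P-hard. For one-dimensional convolutions, it runs in time $N^{1+o(1)}$. This case includes the parallel architecture of Nguyen and Wong at every partition size, whereas their simulation is exponential in that size. The algorithm divides the circuit along light cones into triangular blocks, combines them four at a time, and compresses their boundaries after each combination. The same bounds hold for each derivative needed in training. Consequently, evaluating two-dimensional QCNNs on pixel-encoded images is not BQP-hard unless all of BQP can be solved classically in quasi-polynomial time.
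\end{abstract}

\section{Introduction}

\subsection{Motivation}
A QCNN alternates local convolutions with pooling until one qubit remains for measurement \cite{cong}. With one qubit per pixel, even a small image is beyond state-vector simulation. Nguyen and Wong \cite{nw} trained a 128-qubit model by changing the network. They split the qubits into $M$ partitions of $n$ qubits, allowed no gates between partitions, and merged the partitions along a binary tree. Their cost is exponential in $n$, and their largest models use $n=4$. Neighboring pixels in different partitions therefore cannot interact in the first layer.

Previous studies give three kinds of guarantees for networks without this restriction. First, exact tensor contraction \cite{ms} takes polynomial time in one dimension, with a degree that grows with the depth and range of the convolutions. On a two-dimensional grid it takes time $2^{O(\sqrt N)}$.

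Second, randomly initialized QCNNs can be simulated on average by discarding high-weight Pauli operators \cite{angrisani,chang}. Bermejo et al.\ \cite{bermejo} found numerically that such truncations also suffice for training on standard datasets, and they stress that this is not a worst-case guarantee.

Third, worst-case algorithms exist for constant-depth circuits. They estimate product observables \cite{bgm} or single output probabilities \cite{cc,coudron}, the latter now in polynomial time for any connectivity \cite{coudron}. Sparse classical post-processing has also been studied \cite{takahashi}. These results do not cover a QCNN, whose depth is logarithmic and whose later layers measure a general hierarchical observable of the first.

In this work we partition the simulation and leave the network unchanged. We obtain a quasi-polynomial algorithm in two dimensions and an almost-linear algorithm in one dimension, with no assumption of randomness or noise.

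Several ingredients are borrowed. Combining and truncating tensors is the method of the tensor renormalization group \cite{ln,xie}, and our truncation is a higher-order singular value decomposition (SVD) \cite{hosvd}. Schmidt vectors of light-cone-separated slices were used for shallow circuits in \cite{cc}. Our coordinates follow the causal picture of entanglement renormalization \cite{vidal,beny}. The new elements are the decomposition into blocks, a rank bound valid for arbitrary gates, and computable boundary weights under which the truncation errors can be controlled.

\subsection{Paper Contents and Organization}
Section II fixes the tools and the model. Section III partitions the circuit, shows how blocks combine and why they can be compressed, and then describes the algorithm and its parameters. Section IV states the running times and their consequences. Section V concludes. All results are mathematical, and no experiments are reported.

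\section{Background and Setup}

\subsection{Tools}
We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$ for the operator, Frobenius and trace norms. A \emph{contraction} has operator norm at most 1. The \emph{Schmidt rank} of an operator across a bipartition is the least number of product operators that sum to it. Logarithms are base 2. We use the following standard facts (see \cite{bhatia} for the third).
\begin{itemize}
\item[(F1)] A state on $X\otimes T$ satisfies $\rho\le(\dim T)\,\rho_X\otimes I_T$.
\item[(F2)] A channel $\Gamma$ satisfies $\|(\Gamma\otimes\mathrm{id})(G)\|\le\|\Gamma(I)\|\,\|G\|$, and $\|\Gamma(I)\|$ is at most its input dimension.
\item[(F3)] A truncated SVD is a best approximation of its rank in both $\|\cdot\|$ and $\|\cdot\|_F$. Singular values satisfy $s_{i+j+1}(AB)\le s_{i+1}(A)s_{j+1}(B)$.
\end{itemize}

For $J$ on $X\otimes B$ and $\Delta$ on $X\otimes A$, put $J\star\Delta=\Tr_X[J\Delta]$. Any operator on $X\otimes T$, where $T$ is a qubit register of dimension $\tau$, has an expansion
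\begin{equation}\label{eq:J}
J=\frac1\tau\sum_P J_P\otimes P
\end{equation}
over Pauli strings $P$. We represent a channel $\Phi$ from $X$ to $T$ by the operator with $J_P=\Phi^\dagger(P)$. Then $\Phi(Y)=J\star Y$ and $\|J_P\|\le1$.

We count arithmetic operations and treat an SVD as exact and of polynomial cost. Section III-F considers finite precision.

\subsection{QCNN Background}
Let $D\in\{1,2\}$, let $L\ge2$ be a power of two, and put $N=L^D$. Fix positive integers $d,r,q$. All implied constants may depend on them.

At level $\ell=0,\dots,\log L-1$, the active sites are the points of $2^\ell\mathbb Z^D$ in $[0,L)^D$. Each holds at most $q$ qubits. Initially, one gate per site prepares an arbitrary state that may depend on the pixel value.

Each level has $d$ sublayers, and the gates of a sublayer act on disjoint nonempty sets of qubits. A gate is any quantum channel with at most $q$ input and $q$ output qubits. It is positioned at an active site, and its qubits lie within distance $r2^\ell$ of that site. The last sublayer of a level performs pooling: it leaves qubits only on sites of the next level. The last level leaves one qubit, and the output $f$ is its Pauli $Z$ expectation value.

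This model includes local entangling feature maps, data re-uploading, pooling by local measurement and feedforward, and shared or independent parameters. We insert identity gates so that each qubit meets a gate in every sublayer. A \emph{wire} is one qubit passing between consecutive gates. The final qubit is the \emph{output wire}.

\section{Novel Simulation Scheme}

\subsection{Partitioning}
We first choose coordinates in which information moves only in the positive direction. Give preparation gates the time $s=2rd$, and give sublayer $j\in\{1,\dots,d\}$ of level $\ell$ the time $s=2r2^\ell(d+j)$. Along a wire ending at level $\ell$, the time grows by $2r2^\ell$, and each spatial coordinate changes by at most that amount.

Let $S_*=2^{k_*}$ be the least power of two with $S_*\ge128rdL$. Thus $k_*=O(\log N)$. A gate at position $(x,y)$, with $y=0$ when $D=1$, is assigned the point
\begin{equation}\label{eq:coord}
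g=(x+s,\;y+s,\;2s-x-y)+\tfrac{S_*}{3}(-1,-1,2).
\end{equation}
Its \emph{height} is $h(g)=g_1+g_2+g_3=4s\ge8$. Distances between points use the maximum norm. The definition gives two properties.
\begin{itemize}
\item[(G1)] No coordinate decreases along a wire, and the height at most doubles. Hence, if a gate $z$ precedes $g$, then $0\le g_i-z_i\le h(g)-h(z)<h(g)$ for each $i$.
\item[(G2)] For $u\ge1$, a ball of radius $uH$ contains $O(u^D)$ gates with heights in $[H,2H]$. Indeed, these gates belong to $O(1)$ levels, each with site spacing $\Theta(H)$.
\end{itemize}

A \emph{scale} is a power of two $S$ with $1\le S\le S_*$. At scale $S$, the \emph{cube} with label $a\in\mathbb Z^3$ is $S(a+[0,1)^3)$, and we write $|a|=a_1+a_2+a_3$. A \emph{corner} is a point of $S\mathbb Z^3$ whose coordinates sum to zero. For $u\ge1$, define
\[
X(S,u)=\{g:\ g\text{ is within }u\,h(g)\text{ of a corner}\}.
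\]
By (G1), every successor of a gate in $X(S,u)$ is also in $X(S,u)$. We call $X_S=X(S,4)$ the set of \emph{corner gates}. Note that $X_{2S}\subseteq X_S$.

\begin{lemma}\label{lem:count}
A cube with $|a|\le1$ contains at most $\nu(u)$ gates of $X(S,u)$, where $\nu(u)=O(u^2\log N)$ for $D=2$ and $\nu(u)=O(u)$ for $D=1$. At most $q\nu(3u)$ wires lead from this cube to gates of $X(S,u)$.
\end{lemma}
\begin{proof}
Heights in the cube are below $4S$. Group them into intervals $[H,2H]$ with $H$ a power of two.

Let $D=2$. If $uH\le S$, only $O(1)$ corners are within $2uH$ of the cube. Otherwise the cube lies in one ball of radius $uH$. In both cases (G2) gives $O(u^2)$ gates, and there are $O(\log N)$ intervals.

Let $D=1$. Then $g_2-h(g)/4=-S_*/3$, which is at distance $S/3$ from $S\mathbb Z$. A gate of $X(S,u)$ therefore has height at least $S/(4u)$. Summing the bound $O(1+S/H)$ from (G2) over the remaining intervals gives $O(u)$.

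Finally, by (G1), a wire ending in $X(S,u)$ starts in $X(S,3u)$.
\end{proof}

Cubes with $|a|\le-3$ contain no gates, since heights are positive. A gate $g$ in a cube with $|a|\ge0$ dominates the corner $S(a_1,a_2,-a_1-a_2)$ coordinatewise. It is thus within $h(g)$ of that corner and belongs to $X_S$. Every gate outside $X_S$ consequently lies in one of two kinds of block:
\begin{itemize}
\item a \emph{state block} consists of the gates outside $X_S$ in a cube with $|a|=-2$;
\item a \emph{channel block} consists of the gates outside $X_S$ in a cube with $|a|=-1$.
\end{itemize}
These cubes cut the plane $h=0$ into a tiling by alternating triangles.

No wire enters a block from $X_S$. By (G1), a wire between different blocks goes from a state block $a$ to a channel block $a+e_i$, where $e_i$ is a unit vector. All such wires together form \emph{side $i$} of these two blocks. The other wires leaving a block either end in $X_S$ or are the output wire. They form its \emph{tap register} $T$.

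A state block thus prepares a state $\rho$ on its three sides and its tap register. A channel block maps its three sides to its tap register and is represented by an operator $J$ as in \eqref{eq:J}. An empty block is the scalar 1. Tap registers are small by Lemma~\ref{lem:count}, but for $D=2$ a side can have $\Theta(S)$ wires.

At scale 1, all blocks are empty because $h\ge8$. At scale $S_*$, the whole circuit is the state block $(-1,-1,0)$. To see this, note that the first term of \eqref{eq:coord} has size at most $6rdL$, that $h\le8rdL$, and that $S_*/3-6rdL>32rdL$.

\begin{lemma}\label{lem:indep}
The marginal of a state block on its three sides is a product $\sigma_1\otimes\sigma_2\otimes\sigma_3$.
\end{lemma}
\begin{proof}
Gates preserve trace, so it suffices to show that no gate precedes wires of two different sides. Suppose that $z$ precedes a wire of side 1 ending at $g$ and a wire of side 2 ending at $g'$. By symmetry, assume $h=h(g)\ge h(g')$.

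Let $p=S(a+(1,1,1))$. Then $g'_1<p_1\le g_1$ and $g_2<p_2\le g'_2$. By (G1), both $g$ and $g'$ lie in $z+[0,h)^3$. Hence $|g_1-p_1|<h$ and $|g_2-p_2|<h$. As the coordinates of $g$ sum to $h$, it is within $3h$ of the corner $(p_1,p_2,-p_1-p_2)$. This contradicts $g\notin X_S$.
\end{proof}

\subsection{Reduction and Combination}
The cube $a$ at scale $2S$ is the union of the cubes $2a+v$ at scale $S$, with $v\in\{0,1\}^3$. A large block consists of the small blocks in these cubes and some \emph{new gates} from $X_S\setminus X_{2S}$. New gates never feed a small block, so they can be applied last.

For $|a|=-2$, the small blocks are three state blocks ($|v|=2$) and one channel block ($|v|=3$). Each of the three sends one side into the channel block. For $|a|=-1$, they are one state block ($|v|=0$) and the three channel blocks that it feeds ($|v|=1$).

In both cases six small sides face outward, two in each direction. Each large side therefore consists of two small sides, which come from different state blocks, and a register $E$ of extra wires that end at new gates.

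For a large state block, the new gates form a channel $\Gamma$ from the four small tap registers to $E_1E_2E_3T'$, where $T'$ is the large tap register. Wires that meet no new gate simply pass through $\Gamma$. The large state is
\begin{equation}\label{eq:state}
\rho'=(\Gamma\otimes\mathrm{id})\bigl(J\star(\rho_1\otimes\rho_2\otimes\rho_3)\bigr).
\end{equation}

For a large channel block, $\Gamma$ maps the four small tap registers and $E_1E_2E_3$ to $T'$. For a Pauli string $Q$ on $T'$, write $\Gamma^\dagger(Q)=\sum_PP\otimes Z_{PQ}$, with $P$ ranging over Pauli strings on the small tap registers. Then $\|Z_{PQ}\|\le1$, and the large block is given by
\begin{equation}\label{eq:channel}
\begin{aligned}
J^{\rm pre}&=(J_1\otimes J_2\otimes J_3)\star\rho,\\
J'_Q&=\sum_PJ^{\rm pre}_P\otimes Z_{PQ}.
\end{aligned}
\end{equation}

Let $\kappa\ge5$ bound the number of wires in any tap or extra register and the number of new gates in any block. Put $K=2^\kappa$. Lemma~\ref{lem:count} allows
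\begin{equation}\label{eq:kappa}
\kappa=O(\log N)\ \ (D=2),\qquad\kappa=O(1)\ \ (D=1).
\end{equation}
The matrix of each $\Gamma$ can be computed in $K^{O(1)}$ operations.

\subsection{Compressing the Sides}
We now show that a channel block depends on each side almost entirely through a small space of operators. The reason is that influence passing between its sides must cross a chain of independent states.

\begin{lemma}\label{lem:chain}
Let $\psi_1,\dots,\psi_{t+1}$ be bipartite states of any finite dimensions, and let $W_0,\dots,W_{t+1}$ be contractions. For $1\le j\le t$, $W_j$ acts on the right half of $\psi_j$ and the left half of $\psi_{j+1}$. The operator $W_0$ acts on a register $A$ and the left half of $\psi_1$. The operator $W_{t+1}$ acts on the right half of $\psi_{t+1}$ and a register $B$. For every integer $w\ge1$, the operator
\[
O=\Bigl(\bigotimes\nolimits_jW_j\Bigr)\star\Bigl(\bigotimes\nolimits_j\psi_j\Bigr)
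\]
on $A\otimes B$ is within $w^{-t/2}$, in operator norm, of an operator of Schmidt rank at most $tw$.
\end{lemma}
\begin{proof}
Let $W$ be a contraction, let $\{x_i\}$ and $\{y_k\}$ be orthonormal families, and let $p,p'$ be probability vectors. The inequality $\sqrt{p_ip'_k}\le(p_i+p'_k)/2$ gives
\begin{equation}\label{eq:amgm}
\sum_{i,k}\sqrt{p_ip'_k}\,|\langle x_i|W|y_k\rangle|^2\le1.
\end{equation}

Purify each $\psi_j$, adding the purifying system to one half, and write it in Schmidt form $\sum_i(\lambda^j_i)^{1/2}|ii\rangle$. For a pair $\alpha=(i,k)$, put $c^j_\alpha=(\lambda^j_i\lambda^j_k)^{1/4}$. With $\alpha'=(i',k')$, define
\begin{align*}
A_\alpha&=c^1_\alpha\langle i|W_0|k\rangle,\qquad
B_\alpha=c^{t+1}_\alpha\langle i|W_{t+1}|k\rangle,\\
(R_j)_{\alpha\alpha'}&=c^j_\alpha c^{j+1}_{\alpha'}\langle ii'|W_j|kk'\rangle.
\end{align*}
For a matrix $C$, let $O(C)=\sum_{\alpha,\alpha'}C_{\alpha\alpha'}A_\alpha\otimes B_{\alpha'}$. Expanding the states shows that $O=O(R_1\cdots R_t)$.

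We claim that $\|O(C)\|\le\|C\|$. This is a form of Haagerup's Cauchy--Schwarz inequality \cite{pisier}, which we verify directly. Take unit vectors with Schmidt forms
\[
x=\sum_a\sqrt{p_a}\,x_a\otimes x'_a,\qquad
y=\sum_b\sqrt{p'_b}\,y_b\otimes y'_b.
\]
Put $\hat A_{\alpha,ab}=(p_ap'_b)^{1/4}\langle x_a|A_\alpha|y_b\rangle$, and define $\hat B$ likewise from $x'_a,B_\alpha,y'_b$. By \eqref{eq:amgm}, both matrices have Frobenius norm at most 1. Therefore
\[
|\langle x|O(C)|y\rangle|=|\Tr(\hat A^{\mathsf T}C\hat B)|\le\|C\|,
\]
as claimed.

Inequality \eqref{eq:amgm} also gives $\|R_j\|_F\le1$, so $s_{w+1}(R_j)\le w^{-1/2}$. By (F3), $R_1\cdots R_t$ is within $w^{-t/2}$ of a matrix $C$ of rank at most $tw$. The operator $O(C)$ is the required approximation.
\end{proof}

\begin{lemma}\label{lem:rank}
For each integer $t\ge1$ there is an integer $b$, with $b=O(t^2\log N)$ for $D=2$ and $b=O(t)$ for $D=1$, such that the following holds. For every channel block $J$, every side $i$ and every integer $w\ge1$, there is an operator $\hat J$ with
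\[
\|J_P-\hat J_P\|\le2^bw^{-t/2}\quad\text{for all }P
\]
whose Schmidt rank between side $i$ and all other registers is at most $\chi=4^btw$.
\end{lemma}
\begin{proof}
Take $i=1$ and put $m=2t+6$. Let $B_0$ be the gates of the block outside $X(S,2m)$. Call a wire a \emph{terminal} if it leaves $B_0$, or if it is an input of the block that enters $X(S,2m)$ directly. By Lemma~\ref{lem:count}, the number of terminals has a bound $b$ of the stated size.

The block first applies a channel $\Phi_0$ from its inputs to the terminals and then applies its gates in $X(S,2m)$. Pull $P$ back through the latter gates and expand the resulting contraction in Pauli strings on the terminals. This gives
\[
J_P=\sum_Qc_{PQ}\,\Phi_0^\dagger(Q),\qquad\sum_Q|c_{PQ}|^2\le1.
\]
There are at most $4^b$ terms, so $\sum_Q|c_{PQ}|\le2^b$. It suffices to approximate each $\Phi_0^\dagger(Q)$ within $w^{-t/2}$ by Schmidt rank $tw$. The same at most $4^btw$ operators on side 1 then serve for every $P$. The factors of $Q$ on terminals that are inputs form a product of unitaries across the sides, so we may ignore them.

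Let $p=Sa$, where $a$ is the label of the block. For $g\in B_0$, define
\[
\beta=g_1-p_1,\quad\gamma=\min(g_2-p_2,\,g_3-p_3),\quad\phi(g)=\frac{\beta}{\beta+\gamma}.
\]
Write $h=h(g)$. If two of the nonnegative numbers $g_i-p_i$ were at most $mh$, then $g$ would be within $2mh$ of the corner having those two coordinates of $p$. Hence $\beta+\gamma>mh$.

Suppose $z\in B_0$ precedes $g$. By (G1), its values are $\beta-u$ and $\gamma-v$ for some $0\le u,v<h$. It follows that
\begin{equation}\label{eq:angle}
\begin{aligned}
|\phi(z)-\phi(g)|&=\frac{|\beta v-\gamma u|}{(\beta+\gamma)(\beta+\gamma-u-v)}\\
&<\frac1{m-2}=\frac1{2(t+2)}.
\end{aligned}
\end{equation}

Divide $[0,1]$ into $t+2$ equal intervals numbered $0,\dots,t+1$. Give each terminal leaving $B_0$ the \emph{class} of the interval containing $\phi$ of its starting gate. By \eqref{eq:angle}, no gate of $B_0$ precedes terminals whose classes differ by two or more.

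If a wire of side 1 precedes $g$, then (G1) gives $\beta<h$, and so $\phi(g)<1/m$. Side 1 therefore precedes only class 0. Likewise, a wire of side 2 or 3 forces $\gamma<h$, so these sides precede only class $t+1$.

Let the \emph{type} of a gate of $B_0$ be the set of classes it precedes. Each type is $\emptyset$, $\{j\}$ or $\{j-1,j\}$, and types can only shrink along wires. Gates of type $\emptyset$ drop out by trace preservation.

Gates of type $\{j-1,j\}$ receive no input of the block and no wire from another type. They thus prepare an independent state $\psi_j$, whose two halves lead to classes $j-1$ and $j$. Gates of type $\{j\}$ receive wires from other types only through $\psi_j$ and $\psi_{j+1}$. They also receive side 1 if $j=0$, and sides 2 and 3 if $j=t+1$.

Pulling the class-$j$ factor of $Q$ back through the gates of type $\{j\}$ gives a contraction $W_j$. The operator $\Phi_0^\dagger(Q)$ now has the form treated in Lemma~\ref{lem:chain}.
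\end{proof}

\subsection{Simulation Strategy}
Lemma~\ref{lem:rank} shows that a good compression exists. To find one, we need an inner product on each side that is computable and that also controls the physical error.

We give each side $e$ a \emph{weight} $\omega_e$, which is a positive definite density operator. Tap registers have weight $I$. For a collection of registers with product weight $\Omega$, define
\begin{equation}
|\Delta|_\infty=\|\Omega^{-1/2}\Delta\,\Omega^{-1/2}\|,\qquad|J|_2=\|J\Omega^{1/2}\|_F.
\end{equation}
The first norm is used for state blocks and the second for channel blocks. The second comes from the inner product $\Tr[\Omega x^\dagger y]$.

Both norms are multiplicative under tensor products. If $\Omega\le c\,\Omega'$, then
\begin{equation}\label{eq:change}
|\Delta|_{\infty,\Omega'}\le c\,|\Delta|_{\infty,\Omega},\qquad
|J|_{2,\Omega}\le\sqrt c\,|J|_{2,\Omega'}.
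\end{equation}
In the expansion \eqref{eq:J}, we have
\begin{equation}\label{eq:parseval}
|J|_2^2=\frac1\tau\sum_P|J_P|_2^2,\qquad|J_P|_2\le\|J_P\|.
\end{equation}

\begin{lemma}\label{lem:star}
Let $J$ act on $X\otimes B$ and $\Delta$ on $X\otimes A$. Give $X,A,B$ the weights $\omega,\Omega_A,\Omega_B$, where $\Tr\omega=1$. Then
\begin{align*}
|J\star\Delta|_\infty&\le|J|_2|\Delta|_\infty&&\text{if }\Omega_B=I,\\
|J\star\Delta|_2&\le\sqrt{\dim A}\,|J|_2|\Delta|_\infty&&\text{if }\Omega_A=I.
\end{align*}
\end{lemma}
\begin{proof}
Put $F=J(\omega\otimes\Omega_B)^{1/2}$ and
\[
G=(\omega\otimes\Omega_A)^{-1/2}\Delta(\omega\otimes\Omega_A)^{-1/2}.
\]
Consider $Y=\Omega_A^{-1/2}(J\star\Delta)\Omega_A^{-1/2}\Omega_B^{1/2}$. Its blocks in a basis of $B$ are $Y_{ij}=\Tr_X[\omega^{1/2}F_{ij}G]$. Hence
\[
\|Y_{ij}\|\le\|\omega^{1/2}F_{ij}\|_1\|G\|\le\|F_{ij}\|_F\|G\|.
\]
This gives $\sum_{ij}\|Y_{ij}\|^2\le|J|_2^2|\Delta|_\infty^2$. The sum is an upper bound for both $\|Y\|^2$ and $\|Y\|_F^2/\dim A$.
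\end{proof}

Fix $t$ and $w$, and take $b$ and $\chi$ from Lemma~\ref{lem:rank}. A \emph{description with error $\eta$} at scale $S$ consists of the following.
\begin{itemize}
\item[(a)] Each side $e$ has a weight with $\sigma_e\le3\omega_e$, where $\sigma_e$ is its true marginal. It also has a space $V_e$ of operators, of dimension at most $\chi+1$, with a basis containing $I$. We store the Gram matrix $\Tr[\omega_ex^\dagger y]$ of this basis.
\item[(b)] Each state block has an operator $\tilde\rho$ with $|\tilde\rho-\rho|_\infty\le\eta$. For all basis elements $x_i,y_i$ of its sides, we store the operator on $T$ given by
\[
(x_1^\dagger y_1\otimes x_2^\dagger y_2\otimes x_3^\dagger y_3)\star\tilde\rho.
\]
We call this collection its \emph{table}.
\item[(c)] Each channel block has an operator $\tilde J$ in $V_1\otimes V_2\otimes V_3\otimes\mathcal L(T)$ with $|\tilde J-J|_2\le\eta$. Here $\mathcal L(T)$ denotes all operators on $T$. We store the coefficients of $\tilde J$.
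\end{itemize}
The large matrices $\omega_e$, $\tilde\rho$, $x_i$ and $y_i$ occur only in the analysis. The approximations need not be positive or Hermitian.

The passage from scale $S$ to $2S$ has three steps. For a large side made of small sides $e,e'$ and extra wires $E$, put
\[
U=V_e\otimes V_{e'}\otimes\mathcal L(E),\qquad
\pi=\omega_e\otimes\omega_{e'}\otimes\frac{I_E}{\dim E}.
\]

\emph{Step 1: combine.} Substitute the stored approximations into \eqref{eq:state} and \eqref{eq:channel}. Call the results $\tilde\rho'$ and $J^{\rm raw}$.

The table of $\tilde\rho'$ on the spaces $U$ is determined exactly by the stored data. On an outward small side it needs a product $x^\dagger y$, and on an inward side it needs a single element $y=I^\dagger y$. Similarly, $J^{\rm raw}$ lies in $U_1\otimes U_2\otimes U_3\otimes\mathcal L(T')$, and its coefficients are determined by the stored data. In particular, products of more than two basis elements on a side are never needed.

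\emph{Step 2: reweight.} Let $\hat\sigma$ be the Hermitian part of the marginal of $\tilde\rho'$ on a large side. Give this side the weight
\begin{equation}\label{eq:weight}
\omega'=\frac{\hat\sigma+\pi}{\Tr(\hat\sigma+\pi)}.
\end{equation}
Its Gram matrix on $U$ is read from the new table and the two small Gram matrices.

\emph{Step 3: truncate.} Using the new weights, take the SVD of $J^{\rm raw}$ between side $i$ and the other registers. Let $V'_i\subseteq U_i$ be spanned by $I$ and the leading $\chi$ singular vectors on that side, or all of them if there are fewer. Let $\Pi_i$ be the orthogonal projection onto $V'_i$. Set $\tilde J'=\Pi_1\Pi_2\Pi_3J^{\rm raw}$, and restrict the tables and Gram matrices to the spaces $V'_i$. Each side borders one channel block, so these choices are consistent.

All three steps take $(\chi K)^{O(1)}$ operations per block.

\begin{lemma}\label{lem:step}
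Put $\delta=3\sqrt K\,2^bw^{-t/2}$. Given a description at scale $S<S_*$ with error $\eta\le K^{-15}$, the three steps produce one at scale $2S$ with error at most $K^{19}\eta+\delta$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:indep}, (F1) and (a) give $|\rho|_\infty\le27K$. Equation \eqref{eq:parseval} gives $|J|_2\le\sqrt K$. Since $K\ge32$, all exact and approximate small blocks have norm at most $K^2$.

Replace the four small blocks in \eqref{eq:state} or \eqref{eq:channel} one at a time. By Lemma~\ref{lem:star}, the error before $\Gamma$ is at most $4K^6\eta$ for a state block and $4K^{13/2}\eta$ for a channel block.

\emph{State blocks.} By (F2), applying $\Gamma$ costs a factor of at most $K^4$. Normalizing the weights of the three extra registers costs at most $K^3$. With weight $\pi$ on each large side, we obtain
\begin{equation}\label{eq:stateerr}
|\tilde\rho'-\rho'|_{\infty,\pi}\le4K^{13}\eta.
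\end{equation}

\emph{Weights.} A partial trace multiplies $|\cdot|_\infty$ by at most the trace of the discarded weight. Tracing out two sides and $T'$ in \eqref{eq:stateerr} thus leaves error at most $4K^{14}\eta\le1/2$. If $\sigma'$ is the true marginal on the remaining side, then
\[
\sigma'+\tfrac12\pi\le\hat\sigma+\pi\le\sigma'+\tfrac32\pi.
\]
The denominator in \eqref{eq:weight} therefore lies in $[3/2,5/2]$.

The two small sides come from different state blocks, so their joint marginal is $\sigma_e\otimes\sigma_{e'}$. By (F1) and (a), $\sigma'\le9K^2\pi$. Combining these bounds gives
\begin{equation}\label{eq:compare}
\sigma'\le3\omega',\qquad\tfrac15\pi\le\omega'\le(6K^2+1)\pi\le K^3\pi.
\end{equation}
This proves (a). By \eqref{eq:change}, the error \eqref{eq:stateerr} in the new weights is at most $5^3\cdot4K^{13}\eta\le K^{15}\eta$. This proves (b).

\emph{Channel blocks.} The four small tap registers have total dimension $\tau\le K^4$. For any operator $H$ in place of $J^{\rm pre}$, Cauchy--Schwarz and \eqref{eq:parseval} give
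\[
\Bigl|\sum_PH_P\otimes Z_{PQ}\Bigr|_{2,\pi}\le\sum_P|H_P|_2\le\tau^{3/2}|H|_2.
\]
Summing over $Q$ by \eqref{eq:parseval} shows that the second line of \eqref{eq:channel} costs a factor of at most $K^{13/2}$. By \eqref{eq:change} and \eqref{eq:compare}, changing the three weights from $\pi$ to $\omega'$ costs at most $K^{9/2}$. In the new weights, therefore,
\[
|J^{\rm raw}-J'|_2\le4K^{35/2}\eta\le K^{18}\eta.
\]

Apply Lemma~\ref{lem:rank} to the \emph{exact} large block $J'$. By \eqref{eq:parseval}, it is within $\delta/3$ in $|\cdot|_2$ of an operator of Schmidt rank at most $\chi$ across side $i$. The optimality of the SVD then gives
\[
|J^{\rm raw}-\Pi_iJ^{\rm raw}|_2\le K^{18}\eta+\delta/3.
\]
The $\Pi_i$ are orthogonal projections, so the three truncation errors at most add. Hence
\[
|\tilde J'-J'|_2\le4K^{18}\eta+\delta\le K^{19}\eta+\delta,
\]
which proves (c).
\end{proof}

\subsection{Parameterization}
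Let $0<\eps\le1$ be the target error. Choose the least integer $w\ge1$ for which
\[
\delta\le\eps K^{-19k_*-15}.
\]
At scale 1, all blocks are empty and the error is zero. By induction using Lemma~\ref{lem:step}, the error at scale $2^k$ is at most $K^{19k}\delta\le\eps K^{-15}$. In particular, the hypothesis of that lemma holds at every step.

At scale $S_*$, the only nonempty block has empty sides, and its tap register is the output wire. Its table is a $2\times2$ matrix $\tilde\rho$ within $\eps K^{-15}$ of the true output state in operator norm. We return $\operatorname{Re}\Tr[Z\tilde\rho]$, which is within $\eps$ of $f$.

The choice of $w$ gives
\begin{equation}\label{eq:chi}
\log(\chi K)=O\Bigl(b+\kappa+\log t+\frac{\kappa\log N+\log(1/\eps)}{t}\Bigr).
\end{equation}
Gates in blocks have height below $2S$, so there are $O(1+N/S^D)$ nonempty blocks at scale $S$. This is $O(N)$ blocks in total. Assigning gates and wires to them takes $N\log^{O(1)}N$ operations.

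\subsection{Adjustments and Considerations}\label{sec:bits}
For gates with rational entries, the algorithm also works in finite precision. Keep all tables and Gram matrices exact, and round only the new bases and the coefficients of $\tilde J'$ in Step 3.

Maintain bases that contain $I$ and whose Gram matrices are within $1/2$ of the identity in operator norm. By \eqref{eq:compare}, the Gram matrix on $U$ then has condition number $K^{O(1)}$. A backward-stable SVD with $O(\log(\chi K/\delta))$ bits per coefficient thus adds at most $\delta$ to the truncation error. This changes only the constants in \eqref{eq:chi}.

Each new table or Gram matrix is formed from a bounded number of old ones, the rounded coefficients, and the new gates. With common denominators, its bit length is at most a constant times the previous length, plus the lengths of those coefficients and gates. After $O(\log N)$ scales, the overhead is polynomial in the input length and $\log(\chi K/\delta)$. The two-dimensional bound below therefore also holds on a Turing machine, up to a polynomial in the input length. The one-dimensional bound is a count of arithmetic operations.

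\section{Results}

\begin{theorem}\label{thm:main}
Fix $d,r,q$. Given any QCNN of Section II-B and $0<\eps\le1$, a deterministic classical algorithm estimates $f$ within additive error $\eps$. Its number of operations is
\begin{align*}
&2^{O\left((\log N)^{1/3}(\log^2N+\log(1/\eps))^{2/3}\right)}&&\text{for }D=2,\\
&N\cdot2^{O\left(\sqrt{\log(N/\eps)}\right)}&&\text{for }D=1.
\end{align*}
For inverse-polynomial $\eps$, these bounds are $2^{O(\log^{5/3}N)}$ and $N^{1+o(1)}$, respectively.
\end{theorem}
\begin{proof}
Section III-E proves correctness and gives the cost $N(\chi K)^{O(1)}+N\log^{O(1)}N$. It remains to choose $t$.

For $D=2$, put $\Lambda=\log^2N+\log(1/\eps)$. By \eqref{eq:kappa} and Lemma~\ref{lem:rank}, the right side of \eqref{eq:chi} is $O(t^2\log N+\Lambda/t)$. Take $t=\lceil(\Lambda/\log N)^{1/3}\rceil$.

For $D=1$, it is $O(t+\log(N/\eps)/t)$. Take $t=\lceil\sqrt{\log(N/\eps)}\rceil$.
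\end{proof}

Table~\ref{tab} compares these bounds with earlier worst-case methods.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lcc}
\toprule
\textbf{Method} & \textbf{1D convolutions} & \textbf{2D convolutions}\\
\midrule
Partitioned network \cite{nw} & $M\,2^{\Theta(n)}$ & not treated\\
Exact contraction \cite{ms} & $N^{O(1)}$ & $2^{O(\sqrt N)}$\\
Theorem~\ref{thm:main} & $N^{1+o(1)}$ & $2^{O(\log^{5/3}N)}$\\
\bottomrule
\end{tabular}
\vspace{0.5em}
\caption{Worst-case costs at inverse-polynomial error. The first two methods are exact. The first requires $N=Mn$ qubits in separate partitions.}
\label{tab}
\end{table}

\emph{The partitioned architecture.} Let $n$ and $M$ be powers of two, and list the qubits of the network of \cite{nw} in process order. Each convolution consists of two sublayers of nearest-neighbor gates, with identities across partition boundaries. Pooling each even-numbered source qubit into its adjacent sink takes one more sublayer. Merging neighboring processes only relabels qubits.

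The network is thus an instance with $D=1$, $d=3$, $r=1$ and $q=2$, whatever the value of $n$. Theorem~\ref{thm:main} simulates it with $N^{1+o(1)}$ operations for every partition size, including the unpartitioned case $n=N$.

\emph{Training.} Suppose a parameter $\theta$ occurs in $m=O(N)$ Pauli rotations $e^{-i\theta P/2}$. Differentiating one occurrence once or twice gives a map of diamond norm at most 1. Hence $|\partial_\theta^2f|\le m^2$.

Take a forward difference with step $\eps/m^2$, and evaluate both endpoints within $\eps^2/(4m^2)$. The result is within $\eps$ of $\partial_\theta f$. Each partial derivative therefore obeys the bounds of Theorem~\ref{thm:main}, including derivatives with respect to shared parameters. This holds at every parameter setting that an optimizer can reach.

\emph{Complexity.} By Section III-F, if estimating two-dimensional QCNN outputs to inverse-polynomial error were BQP-hard under polynomial-time reductions, every BQP problem of size $N$ could be solved classically in time $2^{O(\log^{5/3}N)}$. This would include factoring.

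The allowance for error is essential. The first level can run a constant-depth circuit on the square lattice and measure every qubit. The pooling layers can then compute the AND of the events that each outcome is zero. The output $f$ determines the probability of the all-zero string, whose exact computation is \#P-hard \cite{td,bv}.

\section{Conclusion}
Local QCNNs on product inputs can be simulated for arbitrary gates without restricting the network to small partitions. The cost is almost linear in one dimension and quasi-polynomial in two dimensions.

These bounds are asymptotic. Their constants are large, and we do not claim a practical speedup at 128 qubits. For two-dimensional constant-depth circuits with product observables, the specialized polynomial-time algorithm of \cite{bgm} remains faster. Our theorem does not cover amplitude encoding, unknown entangled inputs, pooling of unbounded range, or three dimensions.

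We have not obtained polynomial time in two dimensions. The obstacle in our proof is that Lemma~\ref{lem:step} can amplify errors by a power of $K$ at each scale. If that factor could be made constant, the same algorithm with $t=1$ would run in polynomial time.

\end{document}
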